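\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=2.2cm]{geometry}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\blk}[1]{\,{\scriptstyle[#1]}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Near transversals in small Latin arrays, without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{Latin array} is a matrix whose symbols are distinct within each row and within each column. A \emph{near transversal} of a Latin array of order $n$ is a set of $n-1$ cells, no two of which share a row, column or symbol. Best, Pula and Wanless used a computer search to show that every Latin array of order $n\le11$ has a near transversal. We give a short proof of their theorem that can be checked by hand. It reduces all of these orders to one statement about partial arrays with five rows.
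\end{abstract}

\section{Introduction}\label{s:intro}

A \emph{partial Latin array} is a matrix in which each cell is empty or holds a symbol, and no symbol is repeated in a row or column. It is a \emph{Latin array} if no cell is empty. An $n\times n$ Latin array has \emph{order} $n$, and is a \emph{Latin square} if it uses exactly $n$ symbols. An \emph{entry} is a triple consisting of the row, column and symbol of a filled cell. A \emph{partial transversal of length $\ell$} is a set of $\ell$ entries, no two of which agree in any coordinate. In an array of order $n$, a partial transversal of length $n-1$ is called a \emph{near transversal}.

The following conjecture is stated in \cite{BPW}. For Latin squares it goes back to Brualdi (see \cite{DK}) and Stein \cite{Stein}.

\begin{conjecture}\label{cj:near}
Each Latin array of order $n$ has a partial transversal of length $n-1$.
\end{conjecture}

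Brouwer, de Vries and Wieringa \cite{BVW} and Woolbright \cite{Wool} found partial transversals of length at least $n-\sqrt n$ in Latin squares of order $n$. The deficit was reduced to $O(\log^2n)$ by Hatami and Shor \cite{HS}, and to $O(\log n/\log\log n)$ by Keevash \emph{et al.}~\cite{KPSY}. Montgomery \cite{Mont} then proved Conjecture~\ref{cj:near} for all sufficiently large $n$.

At the other end of the range, Best, Pula and Wanless \cite{BPW} proved the conjecture for $n\le11$. They used the $\#$-swaps of \cite{HS}, which rearrange a partial transversal while preserving its set of symbols. Their argument is carried out by hand for order $6$ and by computer for the larger orders. Their basic search disposes of almost $7\times10^8$ cases at order $10$ without settling that order, and their refined search takes hours at order $11$.

Our purpose is to prove the same theorem by hand, without assuming any earlier result. Suppose that a longest partial transversal $T$ misses two rows. We use one of these rows to rearrange $T$ by bringing in unused symbols, and the other to rearrange $T$ by bringing in unused columns. Each process reaches at least five entries of $T$. If some entry is reached by both, then the two rearrangements combine to give a longer partial transversal. Hence $T$ has at least ten entries, and $n\ge12$.

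The moves that we use are, after interchanging columns and symbols, the $\#$-swaps on a fixed row from \cite{BPW,HS}. We also borrow from \cite{BPW} the device of inspecting partial transversals other than those produced by the swaps. Combining exchanges that start from unused columns with exchanges that start from unused symbols is an idea found, in the language of rainbow matchings, in the work of Clemens and Ehrenm\"uller \cite{CE} and of Aharoni, Kotlar and Ziv \cite{AKZ}. The saving here comes from giving each kind of exchange its own spare row, so that we never need to study more than five rows at once.

In \S\ref{s:short} we prove the result about five rows, and in \S\ref{s:near} we deduce the theorem. We do not consider the separate bounds in \cite{BPW} for deficits larger than one.

\section{Short partial transversals}\label{s:short}

The goal of this section is Theorem~\ref{t:extend}, which lengthens a partial transversal of length at most $4$ without giving up any of its columns. We first study a hypothetical counterexample.

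Let $P$ be a partial Latin array with five rows and exactly six entries in each row, and designate four of its columns as \emph{inner}. A \emph{state} is a partial transversal of length $4$ in the inner columns, and its \emph{free row} is the row that it misses. Throughout Lemmas \ref{l:two}--\ref{l:rule}, we assume that a state exists but that no partial transversal of length $5$ uses all four inner columns. Let $O_r$ be the set of symbols that occur in row $r$ outside the inner columns. Our assumptions imply that
\begin{equation}\label{e:outer}
|O_r|\ge2,\text{ and every state with free row $r$ contains every symbol of $O_r$.}
\end{equation}

The free row of a state has at least two entries whose symbols are not in the state. By \eqref{e:outer}, they lie in inner columns. Inserting one of them, and removing the entry of the state in the same column, produces another state. We call this a \emph{move}, and name it by the entry inserted. A move frees the row of the entry that it removes, and can be undone by a move in the same column. A \emph{walk} is a succession of moves in which consecutive moves are in different columns. The reverse of a walk is a walk. Since each state allows at least two moves, every walk can be continued indefinitely in both directions.

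We label the rows $0,1,2,3,4$ and the inner columns $a,b,c,d$, in whichever order is convenient. We write $rx$ for the entry in row $r$ and column $x$, and $x_r$ for its symbol. Note that the two diagonals of a filled $2\times2$ subarray have no symbol in common.

\begin{lemma}\label{l:two}
Suppose that two different states with free row $r$ have two entries in common. Then $O_r$ consists of the symbols of those two entries, and all four inner cells of row $r$ are filled.
\end{lemma}

\begin{proof}
The remaining entries of the two states form the two diagonals of a $2\times2$ subarray. Hence the states share just two symbols. By \eqref{e:outer} these make up $O_r$, which leaves four entries of row $r$ for the inner columns.
\end{proof}

Our next lemma is the main step.

\begin{lemma}\label{l:aba}
Any three consecutive moves of a walk are in three different columns.
\end{lemma}

\begin{proof}
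Suppose that a walk starts from $\{1a,2b,3c,4d\}$ and moves in columns $a,b,a$. Put $\gamma=c_3$ and $\delta=d_4$. The entries $3c$ and $4d$ stay fixed, while the other two entries are successively
\[
\{1a,2b\},\quad\{0a,2b\},\quad\{0a,1b\},\quad\{2a,1b\}.
\]
Applying Lemma~\ref{l:two} to the first and last states shows that $O_0=\{\gamma,\delta\}$ and that the inner cells of row $0$ are filled. The symbol $b_0$ differs from at least one of $a_1$ and $a_2$. Reversing the walk and exchanging the labels of rows $1$ and $2$ if necessary, we may assume that $b_0\ne a_1$. Then $\{1a,0b\}$ is a fifth pair that forms a state with $3c$ and $4d$. Comparing it with $\{0a,1b\}$ shows that $O_2=\{\gamma,\delta\}$ and that the inner cells of row $2$ are filled. We record the following consequence for reuse.
\begin{itemize}
\item[$(*)$] If a walk of three moves is confined to two columns, then the symbols of the two fixed entries form the set $O_r$ both for the initial free row and for one of the other two rows involved.
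\end{itemize}

We now have the following picture. Nothing is known about the blank cells, and none of the ten subscripted symbols is $\gamma$ or $\delta$.
\[
\begin{array}{c|cccc|c}
r&a&b&c&d&O_r\\ \hline
0&a_0&b_0&c_0&d_0&\{\gamma,\delta\}\\
1&a_1&b_1&&&\\
2&a_2&b_2&c_2&d_2&\{\gamma,\delta\}\\
3&&&\gamma&&\\
4&&&&\delta&
\end{array}
\]
The rest of the proof uses only this picture and the five states above. This information has two symmetries: we may exchange $(0,a)$ with $(2,b)$, and we may exchange $(3,c,\gamma)$ with $(4,d,\delta)$.

The symbol $c_0$ cannot occur in both $\{1a,2b\}$ and $\{2a,1b\}$. Hence there is a state
\[
U=\{1x,2y,0c,4d\},\qquad\text{where }\{x,y\}=\{a,b\}.
\]
By symmetry, there is a state $U'$ consisting of $2c$, $4d$ and entries in rows $0$ and $1$. There is also a state $U''$ consisting of $3c$, $0d$ and entries in rows $1$ and $2$.

Take a walk of three moves from $U$ that does not begin in column $c$. Its first move in column $c$ or $y$, if there is one, frees row $0$ or row $2$. By \eqref{e:outer}, such a move must produce a state containing both $\gamma$ and $\delta$. Now $U$ lacks $\gamma$, and the opening move is in row $3$ but is not $3c$, so it does not insert $\gamma$. It is therefore $3x$ or $3d$.
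\begin{itemize}
\item Suppose that it is $3x$. The second move is in row $1$, where $\gamma$ cannot occur in column $c$ or $y$. So this move is $1d$, which removes $\delta$. The third move is in row $4$ but is not $4d$, so it does not restore $\delta$. Hence it is $4x$.
\item Suppose that it is $3d$. This removes $\delta$, so the second move is $4x$ for the reason just given. We reach the state $\{4x,2y,0c,3d\}$. The third move is $1d$, unless it produces a state containing $\gamma$ and $\delta$. That requires $c_1=\delta$ and $x_4=\gamma$.
\end{itemize}
Thus either the walk is confined to columns $x$ and $d$, or else
\begin{equation}\label{e:exit}
c_1=\delta,\text{ and some state with free row $1$ has the symbols }\gamma,\ y_2,\ c_0,\ d_3.
\end{equation}

Suppose that the walk is confined to columns $x$ and $d$. By $(*)$, the set $\{c_0,y_2\}$ equals $O_3$ and also equals $O_1$ or $O_4$. In particular, $U'$ contains $c_0$ and $y_2$. The only place for $c_0$ in $U'$ is in row $1$, and the only place left for $y_2$ is then in row $0$. Hence $c_0\notin O_1$, so $O_4=\{c_0,y_2\}$ and $U''$ contains both symbols. Neither of them is $\gamma$, and neither is $d_0$ because both occur elsewhere in row $0$. So they are the symbols of $U''$ in rows $1$ and $2$. Only one diagonal of that $2\times2$ subarray contains $y_2$, namely $\{1x,2y\}$. Thus $c_0=x_1$, which is impossible since $U$ is a state.

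Therefore \eqref{e:exit} holds, and the second symmetry gives $d_1=\gamma$ as well. Applying \eqref{e:outer} to $\{0a,2b,3c,4d\}$ now shows that $O_1=\{a_0,b_2\}$ and $a_0\ne b_2$. The state in \eqref{e:exit} must contain $a_0$, which differs from $\gamma$, $y_2$ and $c_0$. Hence $d_3=a_0$. The first symmetry then gives $d_3=b_2$, a contradiction.
\end{proof}

The next two lemmas show that a walk has no choice about which symbols it inserts.

\begin{lemma}\label{l:contain}
The free row of any state contains all four symbols of that state.
\end{lemma}

\begin{proof}
Otherwise some state allows three moves. Say that $\{1a,2b,3c,4d\}$ allows $0a$, $0b$ and $0c$. After $0a$, there is a move in row $1$ outside column $a$. If it were in column $b$ or $c$, then preceding $0a$ by the reverse of $0b$ or $0c$, respectively, would contradict Lemma~\ref{l:aba}. So it is $1d$. Treating $0b$ and $0c$ in the same way, we obtain the states
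\[
\{0a,2b,3c,1d\},\quad\{1a,0b,3c,2d\},\quad\{1a,2b,0c,3d\}.
\]
All three have free row $4$, so they have a common symbol by \eqref{e:outer}. The first lacks $a_1$, the second lacks $b_2$ and the third lacks $c_3$. Hence in each state the common symbol lies in row $0$ or column $d$. It is therefore repeated in that row or in that column, a contradiction.
\end{proof}

For a doubly infinite walk, let move $t$ lead from the state $T_t$ to the state $T_{t+1}$ by inserting the symbol $s_t$ in row $r_t$.

\begin{lemma}\label{l:rule}
In a doubly infinite walk, each move inserts the symbol that was removed two moves earlier.
\end{lemma}

\begin{proof}
Let $Z_t$ be the set of six symbols in row $r_t$. By Lemma~\ref{l:contain}, both $Z_{t-1}$ and $Z_t$ contain the five symbols of $T_{t-1}\cup T_t$. The sixth symbol of $Z_t$ is $s_t$, and the sixth symbol of $Z_{t-1}$ is the one removed by move $t-2$. So it suffices to prove that $Z_{t-1}=Z_t$.

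By Lemma~\ref{l:aba}, the entry inserted by any move $t$ belongs to $T_{t+1}$, $T_{t+2}$ and $T_{t+3}$. Hence $r_t,\dots,r_{t+3}$ are distinct, and by Lemma~\ref{l:contain} each of these rows contains $s_t$.

Suppose that $Z_{t-1}\ne Z_t$, so that $s_t\notin Z_{t-1}$. Then $r_{t-1},\dots,r_{t+3}$ are the five rows of $P$, and $r_{t-1}$ is the only one that lacks $s_t$. In particular, $Z_{t-2}\ne Z_{t-1}$. The same reasoning now shows that $s_{t-1}\notin Z_{t-2}$ and that $r_{t-2},\dots,r_{t+2}$ are the five rows of $P$. Thus $r_{t+3}=r_{t-2}$. However, the entry inserted by move $t-1$ is still in $T_{t+3}$, since its row has not been freed again. Lemma~\ref{l:contain} gives $s_{t-1}\in Z_{t+3}=Z_{t-2}$, a contradiction.
\end{proof}

It remains to follow a walk for a few moves.

\begin{theorem}\label{t:extend}
Let $0\le k\le4$, and let $P$ be a partial Latin array with $k+1$ rows and at least $k+2$ entries in each row. If $T$ is a partial transversal of length $k$ in $P$, then $P$ has a partial transversal of length $k+1$ that uses every column used by $T$.
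\end{theorem}

\begin{proof}
A counterexample for $k$ yields one for $k+1$, as follows. Add a new row, and put one new symbol $z$ in every row, using a new column each time. Give the new row $k+2$ further new symbols in further new columns, and add its entry $e$ containing $z$ to $T$. Any partial transversal that uses the column of $e$ contains $e$, so its other entries lie in the original array.

It is thus enough to rule out a counterexample with $k=4$. By erasing entries outside $T$, we may assume that each row has exactly six entries. Taking the columns of $T$ as the inner columns puts us in the setting of Lemmas \ref{l:two}--\ref{l:rule}. Fix a doubly infinite walk. Each move takes its row from the entry removed one move earlier, takes its symbol from the entry removed two moves earlier, and avoids the columns of both of those moves.

Suppose that the columns of the moves have period $3$. Then the rows have period $4$ and the symbols have period $5$. So moves $0$ and $12$ put the symbols $s_0$ and $s_2$ in the same cell, although these symbols differ because both entries are in $T_3$. Suppose instead that every four consecutive moves are in different columns. Then the columns, rows and symbols have periods $4$, $5$ and $6$, respectively. So moves $0$ and $12$ put the same symbol in the same column, in the different rows $r_0$ and $r_2$. Both situations are impossible.

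Hence some four consecutive moves are in different columns, and some four are not. Reversing the walk if necessary, we may assume that moves $1$ to $5$ are in columns $a,b,c,d,b$. Write $rxs$ for the entry with row $r$, column $x$ and symbol $s$. We can choose labels so that
\[
T_1=\{1a1,\ 2b2,\ 3c3,\ 4d4\}
\]
and the first six moves are
\[
0a5,\quad 1b6,\quad 2c1,\quad 3d2,\quad 4b3,\quad 1c4.
\]
Here the sixth move is forced, since the alternative $1a4$ clashes with $1a1$. Each later move also has two possible columns. Table~\ref{tab:walk} follows both, except where one of them clashes with a known entry.

\begin{table}[ht]
\centering
\begin{tabular}{lllllll}
\toprule
Move & $7$ & $8$ & $9$ & $10$ & $11$ & $12$\\
\midrule
(i) & $2d6$ & $3b1\blk{1a1}$ & $4a2$ & $0d3\blk{3c3}$ & & \\
(ii) & $2d6$ & $3b1\blk{1a1}$ & $4c2$ & $1d3\blk{1a1}$ & $2a4\blk{2b2}$ & $0c6\blk{1b6}$\\
(iii) & $2a6$ & $0d1$ & $3b5\blk{3c3}$ & $4c2$ & $1d3\blk{1a1}$ & $0b4\blk{0a5}$\\
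(iv) & $2a6$ & $0d1$ & $3b5\blk{3c3}$ & $4a2$ & $2d3\blk{2c1}$ & $0c6\blk{1b6}$\\
(v) & $2a6$ & $0b1$ & & & & \\
\bottomrule
\end{tabular}
\caption{The five continuations of the walk. A bracket gives the entry that excludes the other column.}\label{tab:walk}
\end{table}

\noindent Each continuation leads to a contradiction.
\begin{itemize}
\item[(i)] The next move is $2b5$ or $2c5$. These clash with $2b2$ and $2c1$, respectively.
\item[(ii)] The next move is $4b5$ or $4d5$. These clash with $4b3$ and $4d4$, respectively.
\item[(iii)] The next move is $3a1$ or $3c1$. These clash with $1a1$ and $3c3$, respectively.
\item[(iv)] The state $\{1a1,4b3,0c6,3d2\}$ has free row $2$. That row has the inner entries $2a6$, $2b2$, $2c1$ and $2d3$, so the state contains no symbol of $O_2$, contrary to \eqref{e:outer}.
\item[(v)] The state $\{2a6,0b1,3c3,4d4\}$ has free row $1$. That row has the inner entries $1a1$, $1b6$ and $1c4$, so the state contains at most one symbol of $O_1$, contrary to \eqref{e:outer}.\qedhere
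\end{itemize}
\end{proof}

\section{Near transversals}\label{s:near}

Interchanging the column and symbol of every entry turns a partial Latin array into another partial Latin array, and preserves partial transversals. So Theorem~\ref{t:extend} also holds with ``symbol'' in place of ``column''. We use both versions to prove the theorem of Best, Pula and Wanless.

\begin{theorem}\label{t:main}
If $n\le11$, then every Latin array of order $n$ has a near transversal.
\end{theorem}

\begin{proof}
Let $T$ be a longest partial transversal of the array, and suppose that its length $m$ is at most $n-2$. Then $m\le9$, and there are two rows $r$ and $r'$ that $T$ does not use.

Let $U\subseteq T$ with $|U|\le4$. Take row $r$ and the rows of $U$, and erase from them all entries whose symbols occur in $T\setminus U$. The entries of $U$ survive, and each row retains at least $n-(m-|U|)\ge|U|+2$ entries. Theorem~\ref{t:extend} gives a partial transversal $U^+$ of length $|U|+1$ in these rows. It avoids the symbols of $T\setminus U$, and uses the columns of $U$ and one further column. That column is used by $T$, since otherwise $(T\setminus U)\cup U^+$ would be a longer partial transversal than $T$. Let $e(U)$ be the entry of $T\setminus U$ in that column.

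Now interchange the roles of columns and symbols, and use $r'$ in place of $r$. For each $V\subseteq T$ with $|V|\le4$, we obtain a partial transversal $V^*$ of length $|V|+1$ in row $r'$ and the rows of $V$. It avoids the columns of $T\setminus V$, and uses the symbols of $V$ and the symbol of one entry $f(V)\in T\setminus V$.

Starting from the empty set, define
\[
e_i=e(\{e_1,\dots,e_{i-1}\})\quad\text{and}\quad f_i=f(\{f_1,\dots,f_{i-1}\})\qquad\text{for }1\le i\le5.
\]
Each sequence consists of five different entries of $T$. Since $m\le9$, we have $e_i=f_j$ for some $i$ and $j$. Choose such a pair with $i$ as small as possible. Then $U=\{e_1,\dots,e_{i-1}\}$, $V=\{f_1,\dots,f_{j-1}\}$ and $\{e_i\}$ are pairwise disjoint. Let $W$ be the rest of $T$, and consider
\[
W\cup U^+\cup V^*.
\]
The three parts use disjoint sets of rows. The columns of $W$ and of $U^+$ are those of the disjoint sets $W$ and $U\cup\{e_i\}$. These sets make up $T\setminus V$, whose columns $V^*$ avoids. Likewise, the symbols of $W$ and of $V^*$ are those of the disjoint sets $W$ and $V\cup\{e_i\}$. These make up $T\setminus U$, whose symbols $U^+$ avoids. We therefore have a partial transversal of length
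\[
|W|+(|U|+1)+(|V|+1)=m+1,
\]
contradicting the choice of $T$.
\end{proof}

The bound on $n$ was needed only to make the two sequences meet. If Theorem~\ref{t:extend} holds for all $k\le K$, then the same proof establishes Conjecture~\ref{cj:near} for $n\le2K+3$. In particular, the case $k=5$ would settle orders $12$ and $13$. Our lemmas rely on there being only five rows, and we leave that case open. A proof for all $k$ may be difficult, since it would imply the conjecture of Aharoni and Berger \cite{AB} that $k+1$ matchings of size $k+2$ in a bipartite graph have a full rainbow matching, in the case where the matchings are edge-disjoint.

\end{document}
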